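\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definitiontheorem}[theorem]{Definition-Theorem}

\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}

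\numberwithin{equation}{theorem}

\begin{document}

\title[Tilting-connectedness by counting]{Tilting-connectedness of representation-finite symmetric algebras by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aihara proved that irreducible mutation connects all basic tilting complexes over a representation-finite symmetric algebra.
We give a short proof, valid over any field, in which each mutation enlarges a set of indecomposable objects of bounded size.
If the algebra has $n$ indecomposable modules, then a basic tilting complex concentrated in degrees $-\ell,\dots,0$ is reached from the algebra in at most $n\ell$ steps.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Tilting complexes describe the derived equivalences between algebras \cite{Ri1}, so one wants a way to produce all of them.
Mutation \cite{AI} makes a new complex from a given one by exchanging an indecomposable summand, and over a symmetric algebra it preserves the class of tilting complexes.
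Such an algebra is called \emph{tilting-connected} if any two basic tilting complexes are joined by a finite sequence of these irreducible mutations.

\begin{question}\label{question}
Which symmetric algebras are tilting-connected?
\end{question}

Local ones are \cite{AI}, while certain Brauer graph algebras are not \cite{A2}.
The subject of this paper is the following answer, due to Aihara.

\begin{theorem}\cite[Theorem 1.2]{A1}\label{main}
Let $A$ be a finite dimensional symmetric algebra over a field.
If $A$ is representation-finite, then it is tilting-connected.
\end{theorem}

Our proof runs as follows.
To move a tilting complex $T$ towards another one $U$, write $U$ as a minimal complex over $\End(T)$, say in degrees $-\ell,\dots,0$, and mutate at any indecomposable summand of its leftmost term.
Consider the indecomposable $\End(T)$-modules $V$ with $\Hom(U,V[\ell])=0$.
All of them remain modules over the new endomorphism algebra, and at least one further such module appears.
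There is room for at most $n$ of them, where $n$ is the number of indecomposable $A$-modules.
So $\ell$ drops within $n$ steps.

The same argument yields two companion results: $A$ has only finitely many basic tilting complexes in a given range of degrees \cite[Theorem 5.6]{A1}, and every pretilting complex is a summand of a tilting complex \cite[Theorem 3.6]{AH}.

Let us compare this with the earlier proofs.
They have two stages: one finds a two-term tilting complex relative to which $U$ is shorter, and one shows that this complex is reachable, because a finite interval of the silting order is connected \cite[Theorem 3.5]{A1}.
Aihara builds the two-term complex from the Ext-projective modules of a torsion class, following Abe and Hoshino \cite{AH}, and uses a Bongartz-type lemma to see that it generates.
Chan, Koenig and Liu \cite{CKL} extend this to self-injective algebras.
The simplest earlier proof we know comes from the criterion of Aihara and Mizuno \cite[Theorem 2.4]{AM}.
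They choose the two-term complex as a minimal element of a finite poset and show that it shortens $U$ by comparing two relative resolutions.
Hara and Wemyss \cite{HW} shorten complexes by a similar extremal choice.

Here the two stages are replaced by one computation with a single mutation (Proposition \ref{step}).
No intermediate complex has to be found, and we need neither torsion classes, nor Bongartz completion, nor the finiteness of any set of tilting complexes.
We do not even use that the silting order is a partial order.
The earlier proofs rely on Rickard's Morita theorem and on the derived invariance of the class of representation-finite symmetric algebras.
We quote the former and prove directly what we need of the latter.
The only other results quoted are Serre duality and the fact that mutation is well defined and reversible.

Several ideas are borrowed.
The induction on $\ell$ is that of \cite{AH,A1}.
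The choice of the summand, and the reason why the mutation does not overshoot $U$, come from \cite[Lemma 2.25, Proposition 2.36]{AI}; in \cite[Proposition 2.8]{AM} that reasoning is also applied to a second silting object.
Woolf \cite[Section 2.3]{W} uses finiteness of the number of indecomposables to factor one tilt of a heart into simple tilts.
What we add is to apply the reasoning of \cite{AI} to modules, which produces a quantity that grows at every mutation.

Section \ref{tilting} collects definitions and the quoted results.
Section \ref{onestep} treats a single mutation.
Section \ref{symmetric} deduces Theorem \ref{main} and the companion results, and ends with an example.
Appendix \ref{count} proves the known bound on the number of indecomposables.

\medskip
{\bf Notation}
Algebras are basic and finite dimensional over an arbitrary field $k$, modules are finitely generated right modules, and $D:=\Hom_k(-,k)$.
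Being basic is no restriction, by Morita equivalence.
We identify $\Db(\mod A)$ with the homotopy category of right bounded complexes of projective modules with bounded cohomology, and write $\Hom$ for its morphism spaces.
Objects isomorphic to those of $\Kb(\proj A)$ are called \emph{perfect}.
We write $\add X$ for the summands of finite direct sums of copies of $X$, and $\ind\mathcal{X}$ for the set of isomorphism classes of indecomposable objects of a category $\mathcal{X}$.

\section{Tilting complexes and mutation}\label{tilting}

\subsection{Preliminaries}

Let $A$ be an algebra.

\begin{definition}
\begin{enumerate}[(a)]
\item For $V,W\in\Db(\mod A)$, the notation $V\geq W$ means that $\Hom(V,W[i])=0$ for all $i>0$.
\item A perfect complex $T$ is \emph{presilting} if $T\geq T$, and \emph{pretilting} if $\Hom(T,T[i])=0$ for all $i\neq0$.
It is \emph{silting}, respectively \emph{tilting}, if in addition it generates $\Kb(\proj A)$ as a thick subcategory.
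\item The \emph{heart} of a silting complex $T$ is
\[\HH_T:=\{V\in\Db(\mod A)\mid \Hom(T,V[i])=0\text{ for all }i\neq0\}.\]
In particular $\HH_A=\mod A$.
\end{enumerate}
\end{definition}

\begin{definitiontheorem}\cite[Theorem 2.31, Proposition 2.33]{AI}\label{mutation}
Let $T=X\oplus M$ be a basic silting complex with $X$ indecomposable.
Let $f:X\to M'$ be a minimal left $\add M$-approximation; thus $M'\in\add M$, and every morphism from $X$ to an object of $\add M$ factors through $f$.
Then $T':=\operatorname{cone}(f)\oplus M$ is a basic silting complex, called the \emph{irreducible left mutation} of $T$ at $X$.
\emph{Irreducible right mutation} is the dual construction, and $T$ is an irreducible right mutation of $T'$.
\end{definitiontheorem}

Rickard's Morita theorem lets us treat any tilting complex as an algebra.

\begin{theorem}\cite{Ri1}\label{Morita}
Let $T$ be a tilting complex over $A$ and $B:=\End(T)$.
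There is a triangle equivalence $\Db(\mod A)\to\Db(\mod B)$ taking $T$ to $B$.
\end{theorem}

Such an equivalence takes $\Kb(\proj A)$ onto $\Kb(\proj B)$ and $\HH_T$ onto $\mod B$, and it respects all the notions defined above.

Symmetry of the algebra enters through Serre duality.

\begin{lemma}\cite{H}\label{Serre}
If $A$ is symmetric, then $\Hom(V,P)\simeq D\Hom(P,V)$ for all $P\in\Kb(\proj A)$ and $V\in\Db(\mod A)$.
In particular, silting complexes over $A$ are tilting.
\end{lemma}

\subsection{The ends of a minimal complex}

A complex of projective modules is \emph{minimal} if the image of each differential lies in the radical of the next term.
Every object of $\Db(\mod A)$ is isomorphic to a minimal complex.
The following is a concrete form of \cite[Lemma 2.25]{AI}.

\begin{lemma}\label{ends}
Let $U,W$ be minimal complexes with $U^i=0$ for $i<a$ and $W^i=0$ for $i>b$.
If $U^a$ and $W^b$ have a common indecomposable summand, then $\Hom(U,W[b-a])\neq0$.
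\end{lemma}
\begin{proof}
Project $U^a$ onto the common summand and include that in $W^b$.
This defines a chain map $U\to W[b-a]$, because $U^{a-1}=0=W^{b+1}$.
Its image is not contained in the radical, so it is not null-homotopic.
\end{proof}

Taking one of the two complexes to be $A$, we see that a minimal perfect complex $U$ satisfies
\begin{equation}\label{window}
A\geq U\iff U^i=0\text{ for }i>0,\qquad
U\geq A[\ell]\iff U^i=0\text{ for }i<-\ell.
\end{equation}

\section{Mutation at the leftmost term}\label{onestep}

In this section $A$ is any algebra.
Fix a presilting complex $U$ and an integer $\ell>0$.
For a silting complex $T$, put
\[\CC(T):=\{V\in\ind\HH_T\mid\Hom(U,V[\ell])=0\}.\]

\begin{proposition}\label{step}
Let $T$ be a basic tilting complex with $T\geq U\geq T[\ell]$ and $U\not\geq T[\ell-1]$.
Then $T$ has an irreducible left mutation $T'$ such that
\[T'\geq U\geq T'[\ell]\qquad\text{and}\qquad\CC(T)\subsetneq\CC(T').\]
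\end{proposition}
\begin{proof}
By Theorem \ref{Morita} we may replace $A$ by $\End(T)$ and assume $T=A$.
Take $U$ minimal.
By \eqref{window} it lies in degrees $-\ell,\dots,0$, and $U^{-\ell}\neq0$.
Choose any indecomposable summand $X$ of $U^{-\ell}$ and write $A=X\oplus M$.
The left mutation at $X$ is the complex
\[T'=\bigl(X\xrightarrow{\ (f,\,0)\ }M'\oplus M\bigr)\]
in degrees $-1$ and $0$, with $f$ as in Definition-Theorem \ref{mutation}.

(i) \emph{If $W$ is a minimal complex in degrees $\leq0$ with $\Hom(U,W[\ell])=0$, then $T'\geq W$.}
Indeed, $X$ is not a summand of $W^0$ by Lemma \ref{ends}, so $W^0\in\add M$.
A chain map $T'\to W[1]$ has a single component $X\to W^0$.
This factors through $f$, so the chain map is null-homotopic.
For $i>1$ we have $\Hom(T',W[i])=0$ for degree reasons.

(ii) \emph{We have $T'\geq U\geq T'[\ell]$.}
The first relation is (i) for $W=U$, which applies since $U$ is presilting and $\ell>0$.
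The second holds for degree reasons.

(iii) \emph{We have $\CC(T)\subsetneq\CC(T')$.}
Any module $V$ satisfies $\Hom(T',V[i])=0$ for $i\neq0,1$.
If $V\in\CC(T)$, then (i), applied to the minimal projective resolution of $V$, gives vanishing for $i=1$ as well.
Hence $V\in\CC(T')$.
If instead $V$ is the simple module $S:=X/\rad X$, then we get vanishing for $i=0$, because $\Hom(M,S)=0$.
Hence $S[1]\in\HH_{T'}$.
Moreover $\Hom(U,S[\ell+1])=0$, as $U^{-\ell-1}=0$.
So $S[1]$ lies in $\CC(T')$, and it does not lie in $\CC(T)$ since it is not a module.
\end{proof}

\section{Representation-finite symmetric algebras}\label{symmetric}

From now on $A$ is a representation-finite symmetric algebra.
Let $n$ be the number of indecomposable $A$-modules and $r$ the number of projective ones among them, up to isomorphism.
Every basic tilting complex has $r$ indecomposable summands, since by Theorem \ref{Morita} their number is the rank of the Grothendieck group of $\Kb(\proj A)$.

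We prove Theorem \ref{main} in a quantitative form.

\begin{theorem}\label{bound}
Let $T$ be a basic tilting complex and $U$ a pretilting complex with $T\geq U\geq T[\ell]$, where $\ell\geq0$.
Then at most $n\ell$ irreducible left mutations lead from $T$ to a tilting complex $T'$ with $U\in\add T'$.
If $U$ is a basic tilting complex, then $U\simeq T'$.
\end{theorem}

Representation-finiteness is used only through the next lemma.
It is a well-known consequence of \cite{Ri2,Ri3}, and we prove it directly in Appendix \ref{count}.

\begin{lemma}\label{atmostn}
For every basic tilting complex $T$, the set $\ind\HH_T$ has at most $n$ elements.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{bound}]
We use induction on $\ell$.
Let $\ell=0$ and pass to $B:=\End(T)$.
By \eqref{window}, $U$ becomes a projective $B$-module, that is, $U\in\add T$.
If $U$ generates $\Kb(\proj B)$, then it has a non-zero map to each simple $B$-module.
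So $U\simeq T$ if $U$ is basic tilting.

Let $\ell>0$.
Starting from $T_0:=T$, apply Proposition \ref{step} to $T_j$ to obtain $T_{j+1}$, for as long as $U\not\geq T_j[\ell-1]$.
This is possible because each $T_j$ is tilting by Lemma \ref{Serre}.
We get
\[\CC(T_0)\subsetneq\CC(T_1)\subsetneq\CC(T_2)\subsetneq\cdots,\]
and each of these sets has at most $n$ elements by Lemma \ref{atmostn}.
So the process stops at some $j\leq n$, with $T_j\geq U\geq T_j[\ell-1]$.
Now apply the induction hypothesis to $T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T,U$ be basic tilting complexes.
Any two perfect complexes $P,Q$ satisfy $P\geq Q[m]$ for $m\gg0$.
So we can choose first $m$ and then $\ell$ such that
\[T\geq U[m]\geq T[\ell]\qquad\text{and}\qquad U\geq U[m]\geq U[\ell].\]
By Theorem \ref{bound}, irreducible left mutations lead from both $T$ and $U$ to $U[m]$.
Following the first sequence and then the second one backwards, we get from $T$ to $U$.
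\end{proof}

The companion results mentioned in the introduction follow at once.

\begin{corollary}\label{companions}
\begin{enumerate}[{\rm (1)}]
\item {\rm\cite[Theorem 5.6]{A1}} For each $\ell\geq0$ there are, up to isomorphism, only finitely many basic tilting complexes $U$ with $A\geq U\geq A[\ell]$.
\item {\rm\cite[Theorem 3.6]{AH}} Every pretilting complex is a summand of a tilting complex.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Each such $U$ is reached from $A$ in at most $n\ell$ steps, and there are $r$ choices at each step.

(2) Apply Theorem \ref{bound} with $T$ a suitable shift of $A$.
\end{proof}

\begin{example}
Let $A$ be the symmetric Nakayama algebra with two simple modules $S_1,S_2$, whose projective covers $P_1,P_2$ have length three.
Here $n=6$.
Take $T=A$, $U=A[1]$ and $\ell=1$, and let $Y$ be the cone of a non-zero map $P_1\to P_2$.
If we mutate first at $P_1$, the procedure runs as follows.
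\[\def\arraystretch{1.3}
\begin{array}{c|c|l}
j & T_j & \CC(T_j)\\ \hline
0 & P_1\oplus P_2 & \emptyset\\
1 & Y\oplus P_2 & \{S_1[1]\}\\
2 & Y\oplus P_1[1] & \{S_1[1],\ (\rad P_1)[1],\ P_1[1]\}\\
3 & P_2[1]\oplus P_1[1] & \{V[1]\mid V\in\ind(\mod A)\}
\end{array}\]
\end{example}

\appendix
\section{The number of indecomposable objects in a heart}\label{count}

Rickard showed that an algebra derived equivalent to a symmetric algebra is symmetric \cite{Ri3}, and that the two are then stably equivalent \cite{Ri2}.
Lemma \ref{atmostn} needs less.
As in \cite{Ri2} we pass from a complex to a high syzygy, but we only have to check that this distinguishes the non-perfect indecomposable objects of the heart.

\begin{proof}[Proof of Lemma \ref{atmostn}]
Put $B:=\End(T)$.
By Theorem \ref{Morita}, we have $\Hom(W[1],V)=0$ for all $V,W\in\HH_T$.

(i) Let $V\in\ind\HH_T$ be perfect.
Lemma \ref{Serre} gives $\Hom(V,W[1])=0$ for all $W\in\HH_T$, so $V$ corresponds to a projective $B$-module.
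Hence there are at most $r$ such $V$.

It remains to show that a finite set $\mathcal{V}$ of non-perfect members of $\ind\HH_T$ has at most $n-r$ elements.
Choose $d$ such that $H^i(V)=0$ for all $i\leq-d$ and $V\in\mathcal{V}$.
Let $P_V$ be the subcomplex of $V$ formed by the terms of degree $>-d$, and let $Z_V$ be the cokernel of $V^{-d-1}\to V^{-d}$.
We have a triangle
\[P_V\to V\xrightarrow{\,p_V\,}Z_V[d]\to P_V[1].\]
Since $P_V$ is perfect and $V$ is not, the module $Z_V$ has a non-projective indecomposable summand.
So it suffices to show that, for distinct $V,W\in\mathcal{V}$, every common summand $Z$ of $Z_V$ and $Z_W$ is projective.

(ii) Both outer terms of the exact sequence
\[\Hom(W[1],V)\to\Hom(P_W[1],V)\to\Hom(Z_W[d],V)\]
vanish, the right one by the choice of $d$.
Hence $\Hom(V,P_W[1])=0$ by Lemma \ref{Serre}.
Therefore every $\alpha:Z_V[d]\to Z_W[d]$ lifts to a morphism $g:V\to W$ with $p_Wg=\alpha p_V$.
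The same holds with $V$ and $W$ exchanged.

(iii) Let $\alpha:Z_V[d]\to Z_W[d]$ and $\beta:Z_W[d]\to Z_V[d]$ be the projections onto $Z[d]$ followed by the inclusions.
Then $e:=\beta\alpha$ is an idempotent with image $Z[d]$.
Lift $\alpha$ and $\beta$ to $g:V\to W$ and $h:W\to V$.
As $V$ and $W$ are indecomposable and not isomorphic, $(hg)^m=0$ for some $m>0$.
Thus
\[ep_V=e^mp_V=p_V(hg)^m=0,\]
so $e$ factors through $P_V[1]$, and $Z[d]$ is a summand of $P_V[1]$.
Hence $Z$ has finite projective dimension.
Since $A$ is self-injective, $Z$ is projective.
\end{proof}

\begin{thebibliography}{CKL}

\bibitem[AH]{AH}
H. Abe and M. Hoshino,
\emph{On derived equivalences for selfinjective algebras},
Comm. Algebra 34 (2006), 4441--4452.

\bibitem[A1]{A1}
T. Aihara,
\emph{Tilting-connected symmetric algebras},
Algebr. Represent. Theory 16 (2013), 873--894; arXiv:1012.3265.

\bibitem[A2]{A2}
T. Aihara,
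\emph{Examples of tilting-discrete symmetric algebras},
arXiv:2511.06695.

\bibitem[AI]{AI}
T. Aihara and O. Iyama,
\emph{Silting mutation in triangulated categories},
J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem[AM]{AM}
T. Aihara and Y. Mizuno,
\emph{Classifying tilting complexes over preprojective algebras of Dynkin type},
Algebra Number Theory 11 (2017), 1287--1315; arXiv:1509.07387.

\bibitem[CKL]{CKL}
A. Chan, S. Koenig and Y. Liu,
\emph{Simple-minded systems, configurations and mutations for representation-finite self-injective algebras},
J. Pure Appl. Algebra 219 (2015), 1940--1961.

\bibitem[H]{H}
D. Happel,
\emph{Triangulated categories in the representation theory of finite-dimensional algebras},
London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[HW]{HW}
W. Hara and M. Wemyss,
\emph{Spherical objects in dimensions two and three},
arXiv:2205.11552.

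\bibitem[Ri1]{Ri1}
J. Rickard,
\emph{Morita theory for derived categories},
J. London Math. Soc. (2) 39 (1989), 436--456.

\bibitem[Ri2]{Ri2}
J. Rickard,
\emph{Derived categories and stable equivalence},
J. Pure Appl. Algebra 61 (1989), 303--317.

\bibitem[Ri3]{Ri3}
J. Rickard,
\emph{Derived equivalences as derived functors},
J. London Math. Soc. (2) 43 (1991), 37--48.

\bibitem[W]{W}
J. Woolf,
\emph{Stability conditions, torsion theories and tilting},
J. Lond. Math. Soc. (2) 82 (2010), 663--682; arXiv:0909.0552.

\end{thebibliography}

\end{document}
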